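\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gbb}{\mathbb{G}^{\Omega}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Compactness of Green operators]{A short proof of the compactness of Green operators\\ on weighted measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huynh and Nguyen proved that the Green operators of a large class of nonlocal operators on a bounded domain are compact from weighted measure spaces into weighted Lebesgue spaces. We give a short, self-contained proof of their theorem. One pointwise inequality shows that the normalized Green function, viewed as an element of the target space, depends continuously on its pole up to the boundary. The Green operator is therefore the norm limit of its Riemann sums, which have finite rank. The argument works under weaker assumptions and gives a larger range of exponents, which is optimal.

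\bigskip
\noindent\textit{Keywords: Green function, compactness, finite-rank operators, measure data, fractional Laplacians.}

\bigskip
\noindent\textit{2020 Mathematics Subject Classification: 35J08, 35R06, 35R11, 47B07, 47G10.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many elliptic operators $\mathbb{L}$ on a bounded domain $\Omega\subset\R^N$, local or nonlocal, are most easily studied through their inverse, the Green operator $\Gbb$. For instance, the Dirichlet problem for $\mathbb{L}u+g(u)=\mu$ becomes the integral equation
\[
u+\Gbb[g(u)]=\Gbb[\mu],
\]
which can be treated by fixed point methods once $\Gbb$ is known to be compact. Since the Green function decays at the boundary, the natural spaces for $\mu$ and $u$ are weighted by powers of $\delta(x):=\dist(x,\partial\Omega)$. This paper is concerned with the compactness of
\begin{equation}\label{eq:map}
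\Gbb:\M(\Omega,\delta^{\beta})\to L^q(\Omega,\delta^{\alpha}).
\end{equation}

\subsection*{Overview of the literature}
For the restricted fractional Laplacian, Chen and V\'eron \cite[Proposition 2.6]{CV} obtained a result of this type from duality and a Sobolev embedding. Bonforte, Figalli and V\'azquez \cite{BFV} studied a class of operators described by bounds on the Green function, and proved compactness in $L^2(\Omega)$ by the Riesz--Fr\'echet--Kolmogorov theorem. Weighted continuity estimates for this class were established in \cite{AGV,HN1}.

The general theorem on \eqref{eq:map} is due to Huynh and Nguyen \cite[Theorem 3.1]{HN}, and it underlies their existence theory for semilinear equations. We know of no other proof that covers its full range. More recently, Dunst and Klimsiak \cite{DK} derived compactness results for stable L\'evy operators and bounded measures from Deny's theorem. Their method relies on the resolvent rather than on kernel bounds.

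\subsection*{Contributions}
(i) We prove the theorem of Huynh and Nguyen, including the endpoint weight and the boundedness of \eqref{eq:map}, directly from the assumptions on the kernel. The only tools are Fubini's theorem, dominated convergence and Minkowski's integral inequality.

(ii) The same proof covers a larger set of exponents. Under the two-sided estimate assumed in \cite{HN}, this set cannot be enlarged further.

\subsection*{Organization of the paper}
Section \ref{sec:assumptions} lists the assumptions. Section \ref{sec:results} states the results and identifies the ideas taken from earlier work. The proof occupies Section \ref{sec:proof}, apart from an elementary integral that is estimated in Appendix \ref{app:integral}. Appendix \ref{app:sharp}, which the proof does not use, deals with optimality.

\section{Main assumptions and examples}\label{sec:assumptions}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain. We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, and $t^-:=(-t)\vee0$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend on the domain, the kernel and the exponents, but never on points, radii or measures.

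\subsection{Main assumptions}
Fix $s,\gamma\in(0,1]$ with $N>2s$. We consider the following conditions on a Borel kernel $G^\Omega:\Omega\times\Omega\to[0,\infty)$, which we take to be zero on the diagonal.

\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} For all distinct $x,y\in\Omega$,
\begin{equation}\label{eq:G}
G^\Omega(x,y)\lesssim |x-y|^{2s-N}
\left(\frac{\delta(x)}{|x-y|}\wedge1\right)^{\gamma}
\left(\frac{\delta(y)}{|x-y|}\wedge1\right)^{\gamma}.
\end{equation}
\item\label{A2} For each $x\in\Omega$, the function $G^\Omega(x,\cdot)$ is continuous in $\Omega\setminus\{x\}$.
\item\label{A3} For each $x\in\Omega$, the limit
\[
M^\Omega(x,z):=\lim_{\Omega\ni y\to z}\frac{G^\Omega(x,y)}{\delta(y)^\gamma}
\]
exists at every $z\in\partial\Omega$ and is continuous in $z$.
\end{enumerate}

These conditions follow, respectively, from assumptions (G1), (G2) and (G3) of \cite{HN}. There $\Omega$ is of class $C^2$ and $N\ge3$, the kernel is symmetric, \eqref{eq:G} is two-sided, and continuity and limits are required jointly in both variables. No property of the operator $\mathbb{L}$ will be used.

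\subsection{Some examples}
On a $C^2$ domain, the assumptions are satisfied by the Green functions of the restricted fractional Laplacian ($\gamma=s$), the spectral fractional Laplacian ($\gamma=1$) and the censored fractional Laplacian ($s>\frac12$, $\gamma=2s-1$). See \cite[Subsection 2.2]{HN}.

\section{Main results and comparison with related works}\label{sec:results}

As in \cite{HN}, Lebesgue exponents lie in $[1,\infty)$. We write $L^q(\Omega,\delta^\alpha)$ for the $L^q$ space of the measure $\delta^\alpha dx$, which need not be finite. The space $\M(\Omega,\delta^\beta)$ consists of the Radon measures $\mu$ on $\Omega$ with finite norm $\int_\Omega\delta^\beta\,d|\mu|$, and
\[
\Gbb[\mu](x):=\int_\Omega G^\Omega(x,y)\,d\mu(y).
\]
Our convention on the diagonal affects $\Gbb[\mu]$ only at the countably many atoms of $\mu$. Finally, put
\[
p^*_{\beta,\alpha}:=\frac{N+\alpha}{N+\beta-2s}.
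\]

\begin{theorem}[Compactness of $\Gbb$]\label{thm:main}
Assume \eqref{A1} and \eqref{A2}, and let $\beta\in[0,\gamma]$. If $\beta=\gamma$, assume also \eqref{A3}. Let $q\ge1$ and $\alpha\in\R$ satisfy
\begin{equation}\label{eq:range}
\alpha+\gamma q>-1
\qquad\text{and}\qquad
q<p^*_{\beta,\alpha}\wedge\frac{N}{N-2s}.
\end{equation}
Then $\Gbb:\M(\Omega,\delta^\beta)\to L^q(\Omega,\delta^\alpha)$ is well defined and compact.
\end{theorem}

This contains both parts of \cite[Theorem 3.1]{HN}, where $\beta$ is denoted by $\gamma'$.

\begin{corollary}[Huynh--Nguyen]\label{cor:HN}
Assume \eqref{A1} and \eqref{A2}. Let $\beta\in[0,\gamma]$, $1\le q<p^*_{\beta,\alpha}$ and
\begin{equation}\label{eq:HNrange}
(-\beta-1)\vee(\beta-2s)\vee\left(-\frac{\beta N}{N-2s+\beta}\right)<\alpha<\frac{\beta N}{N-2s}.
\end{equation}
Then the map \eqref{eq:map} is compact in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
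\item $\beta<\gamma$;
\item $\beta=\gamma$ and \eqref{A3} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\alpha>-\beta-1\ge-\gamma q-1$. The upper bound on $\alpha$ is equivalent to $p^*_{\beta,\alpha}<\frac{N}{N-2s}$. Hence \eqref{eq:range} holds.
\end{proof}

Three comments are in order.

(a) The proof in \cite{HN} has four parts:
\begin{itemize}
\item a Marcinkiewicz estimate for $\Gbb$, for whose proof the reader is referred to \cite{HN1};
\item a regularization of the kernel, with a proof of its joint uniform continuity;
\item three translation estimates, which give compactness in $L^1_{\mathrm{loc}}$ by the Riesz--Fr\'echet--Kolmogorov theorem;
\item an exhaustion of $\Omega$, a diagonal argument and Vitali's theorem.
\end{itemize}
We replace the first part by the direct estimate in Lemma \ref{lem:kernel}. The other three become unnecessary when one moves the pole $y$ instead of translating the variable $x$. The weight $\delta(x)^\alpha$ then stays fixed, so one can work in the target space from the start.

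(b) The underlying principles are not new. Step 2 below is the elementary half of the classical description of compact operators on $L^1$ by vector-valued kernels with relatively compact range \cite[Chapter III]{DU}; see Graham and Sloan \cite{GS} for the dual criterion. Passing from pointwise continuity of a Green function to continuity in norm, as in Step 1, is a familiar device in potential theory; see Bogdan, Jarohs and Kania \cite{BJK} and the discussion by Hansen \cite{Ha}. Huynh and Nguyen themselves use it in \cite[Proposition 4.4]{HN} for a different map, $\Gbb:L^r(\Omega,\delta^\gamma)\to C(\overline\Omega)$, and that is the closest precedent for our argument. Unweighted $L^q$ bounds related to Lemma \ref{lem:kernel} appear in \cite[Lemma 4.2]{BFV}. What we add is that a single inequality, \eqref{eq:pointwise}, makes this scheme work for the whole family \eqref{eq:map}.

(c) Condition \eqref{eq:range} is strictly weaker than the conditions of Corollary \ref{cor:HN}. For example, it allows $\beta=0$, for which the interval \eqref{eq:HNrange} is empty. When \eqref{eq:G} is two-sided, \eqref{eq:range} is also necessary for compactness (Proposition \ref{prop:sharp}).

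\section{Compactness of the Green operator}\label{sec:proof}

In this section the hypotheses of Theorem \ref{thm:main} are in force, and $X:=L^q(\Omega,\delta^\alpha)$. For $x\in\Omega$ and $y\in\overline\Omega$, define
\[
k_y(x):=
\begin{cases}
G^\Omega(x,y)\,\delta(y)^{-\beta} & \text{if } y\in\Omega,\\
0 & \text{if } y\in\partial\Omega \text{ and } \beta<\gamma,\\
M^\Omega(x,y) & \text{if } y\in\partial\Omega \text{ and } \beta=\gamma.
\end{cases}
\]
Then
\begin{equation}\label{eq:cont}
y\mapsto k_y(x)\ \text{ is continuous on }\overline\Omega\setminus\{x\}\quad\text{for every }x\in\Omega.
\end{equation}
At interior points this is \eqref{A2}. At boundary points it is \eqref{A3} if $\beta=\gamma$. If $\beta<\gamma$, it follows from \eqref{eq:G}, which gives $k_y(x)\lesssim\delta(y)^{\gamma-\beta}|x-y|^{2s-N-\gamma}$. From now on the two cases are treated together.

We shall use a well-known property of Lipschitz domains. It is trivial for $a=0$ and is proved in Appendix \ref{app:integral}.

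\begin{lemma}\label{lem:distance}
Let $0\le a<1$. Then $\int_{\Omega\cap B(y,r)}\delta^{-a}\,dx\lesssim r^{N-a}$ for all $y\in\overline\Omega$ and $r>0$. In particular, $\delta^{-a}\in L^1(\Omega)$.
\end{lemma}

The conditions on the exponents enter only through the next lemma.

\begin{lemma}\label{lem:kernel}
There are $a\in[0,1)$ and $\sigma>0$ such that, for all $y\in\overline\Omega$,
\begin{equation}\label{eq:pointwise}
k_y(x)^q\,\delta(x)^\alpha\lesssim\delta(x)^{-a}\,|x-y|^{a+\sigma-N},\qquad x\in\Omega\setminus\{y\},
\end{equation}
and consequently
\begin{equation}\label{eq:ball}
\int_{\Omega\cap B(y,r)}k_y^q\,\delta^\alpha\,dx\lesssim r^\sigma,\qquad r>0.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
a:=(\alpha+\gamma q)^-,\qquad b:=(\alpha-\beta q)^-,\qquad \sigma:=N-(N-2s)q-b.
\]
Clearly $a\le b$. Since $\sigma$ is the smaller of $N-(N-2s)q$ and $N+\alpha-(N+\beta-2s)q$, condition \eqref{eq:range} says precisely that $a<1$ and $\sigma>0$.

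By \eqref{eq:cont}, it suffices to prove \eqref{eq:pointwise} for $y\in\Omega$. Let $\rho:=|x-y|$ and $m:=\rho\vee\delta(x)$. Then $m\le\rho+\delta(y)\le2(\rho\vee\delta(y))$, so
\[
\frac{\delta(x)}{\rho}\wedge1=\frac{\delta(x)}{m},
\qquad
\left(\frac{\delta(y)}{\rho}\wedge1\right)^{\gamma}
\le\left(\frac{\delta(y)}{\rho\vee\delta(y)}\right)^{\beta}
\le\left(\frac{2\delta(y)}{m}\right)^{\beta}.
\]
Inserting these relations in \eqref{eq:G} and using $\delta(x)\le m\le\diam\Omega$, we obtain
\[
k_y(x)^q\delta(x)^\alpha
\lesssim\rho^{-(N-2s)q}\left(\frac{\delta(x)}{m}\right)^{\alpha+\gamma q}m^{\alpha-\beta q}
\lesssim\rho^{-(N-2s)q}\left(\frac{\delta(x)}{m}\right)^{-a}m^{-b}.
\]
As $m^{a-b}\le\rho^{a-b}$, this proves \eqref{eq:pointwise}.

Now let $r_j:=2^{-j}r$. By \eqref{eq:pointwise} and Lemma \ref{lem:distance}, the shell $\{r_{j+1}\le|x-y|<r_j\}$ contributes at most a constant times $r_j^{a+\sigma-N}r_j^{N-a}=r_j^\sigma$ to the integral in \eqref{eq:ball}. Summing over $j\ge0$ gives \eqref{eq:ball}.
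\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm:main}]
Taking $r>\diam\Omega$ in \eqref{eq:ball}, we see that $\sup_{y\in\overline\Omega}\norm{k_y}_X<\infty$.

\medskip
\textbf{Step 1.} \emph{The map $y\mapsto k_y$ is continuous from $\overline\Omega$ into $X$.}

Let $y_n\to y$ in $\overline\Omega$. Fix $r>0$ and consider $n$ so large that $|y_n-y|<r$. On $\Omega\setminus B(y,2r)$, the functions $|k_{y_n}-k_y|^q\delta^\alpha$ tend to zero pointwise by \eqref{eq:cont}, and they are dominated by $C(r)\delta^{-a}\in L^1(\Omega)$ by \eqref{eq:pointwise}. Hence their integrals over this set tend to zero. On the rest of $\Omega$ we use \eqref{eq:ball} and the inclusion $B(y,2r)\subset B(y_n,3r)$. This gives
\[
\limsup_{n\to\infty}\norm{k_{y_n}-k_y}_X^q\lesssim r^\sigma,
\]
and the claim follows on letting $r\to0$.

\medskip
\textbf{Step 2.} \emph{The operator $\Gbb$ is a norm limit of operators of finite rank.}

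Let $\mu\in\M(\Omega,\delta^\beta)$ and $d\nu:=\delta^\beta d\mu$, so that $|\nu|(\Omega)=\norm{\mu}_{\M(\Omega,\delta^\beta)}$. By Minkowski's integral inequality,
\[
\norm{\int_\Omega k_y\,d|\nu|(y)}_X\le|\nu|(\Omega)\,\sup_{y\in\Omega}\norm{k_y}_X.
\]
Thus $\Gbb[\mu](x)=\int_\Omega k_y(x)\,d\nu(y)$ converges absolutely for a.e.\ $x$, and the map \eqref{eq:map} is bounded.

Let $\varepsilon>0$. Since $\overline\Omega$ is compact, the map in Step 1 is uniformly continuous. A fine enough grid therefore divides $\Omega$ into finitely many nonempty Borel sets $E_1,\dots,E_\ell$, with points $z_j\in E_j$, such that $\|k_y-k_{z_j}\|_X\le\varepsilon$ for all $y\in E_j$. The bounded linear operator
\[
T\mu:=\sum_{j=1}^{\ell}\nu(E_j)\,k_{z_j}
\]
has finite rank. By Minkowski's inequality again,
\[
\norm{\Gbb[\mu]-T\mu}_X\le\sum_{j=1}^{\ell}\int_{E_j}\|k_y-k_{z_j}\|_X\,d|\nu|(y)\le\varepsilon\norm{\mu}_{\M(\Omega,\delta^\beta)}.
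\]
Since $\varepsilon$ is arbitrary, $\Gbb$ is compact.
\end{proof}

\appendix

\section{Proof of the estimate for the distance function}\label{app:integral}

\begin{proof}[\sc Proof of Lemma \ref{lem:distance}]
Since $\partial\Omega$ is compact and locally a Lipschitz graph, there are $r_0,L>0$ with the following property. For each $y\in\overline\Omega$, the possibly empty set $\partial\Omega\cap B(y,2r_0)$ is contained, in suitable orthonormal coordinates $(x',x_N)$, in the graph of an $L$-Lipschitz function $\varphi:\R^{N-1}\to\R$.

Let $r\le r_0$ and $x\in\Omega\cap B(y,r)$. If $\delta(x)<r$, then a boundary point nearest to $x$ lies on this graph, whence $|x_N-\varphi(x')|\le(1+L)\delta(x)$. In all cases, therefore,
\[
\delta(x)^{-a}\lesssim r^{-a}+|x_N-\varphi(x')|^{-a}.
\]
As $a<1$, the integral of the right-hand side in $x_N$ over any interval of length $2r$ is at most a constant times $r^{1-a}$. Integration over $|x'-y'|<r$ proves the lemma for $r\le r_0$. Covering $\overline\Omega$ by finitely many such balls gives $\delta^{-a}\in L^1(\Omega)$, which settles the case $r>r_0$.
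\end{proof}

\section{Optimality of the exponents}\label{app:sharp}

\begin{proposition}\label{prop:sharp}
Assume that \eqref{eq:G} holds with $\asymp$ in place of $\lesssim$. Let $\beta\in[0,\gamma]$, $q\ge1$ and $\alpha\in\R$. If the map \eqref{eq:map} is well defined and compact, then \eqref{eq:range} holds.
\end{proposition}

\begin{proof}
For $y\in\Omega$, the function $k_y=G^\Omega(\cdot,y)\delta(y)^{-\beta}$ is the image of a point mass of norm one. Hence $\{k_y:y\in\Omega\}$ is relatively compact in $X=L^q(\Omega,\delta^\alpha)$.

For fixed $y$, the lower bound on $G^\Omega$ gives $k_y\ge c(y)\delta^\gamma$ a.e.\ with $c(y)>0$, so $\delta^{\alpha+\gamma q}\in L^1(\Omega)$. On the other hand, on any segment in $\Omega$ that ends on $\partial\Omega$, the function $\delta$ is at most the distance to that endpoint. Thus $\delta^{-1}\notin L^1(\Omega)$ by Fubini's theorem, and it follows that $\alpha+\gamma q>-1$.

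For $x\ne y$ in the ball $B_y:=B(y,\delta(y)/2)$ we have
\[
k_y(x)^q\delta(x)^\alpha\asymp\delta(y)^{\alpha-\beta q}\,|x-y|^{-(N-2s)q}.
\]
Integrability forces $q<\frac{N}{N-2s}$, and integration then yields
\[
\|\mathbf{1}_{B_y}k_y\|_X^q\asymp\delta(y)^{N+\alpha-(N+\beta-2s)q}.
\]
For each $f\in X$, dominated convergence gives $\|\mathbf{1}_{B_y}f\|_X\to0$ as $\delta(y)\to0$. Since multiplication by $\mathbf{1}_{B_y}$ has norm at most one, this convergence is uniform on relatively compact subsets of $X$. The last exponent of $\delta(y)$ must therefore be positive, that is, $q<p^*_{\beta,\alpha}$.
\end{proof}

\end{document}
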